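\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}
\usepackage{enumitem}

\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Sets}{\mathbf{Sets}}
\newcommand{\Sh}{\mathbf{Sh}}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}

\let\phi\varphi
\let\theta\vartheta

\title[Essential implies locally connected over a Jacobson space]{A short proof that essential implies locally connected over a Jacobson space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hemelaer's theorem that, for $X$ a Jacobson topological space, every essential geometric morphism from an elementary topos to $\Sh(X)$ is locally connected. We verify the Frobenius condition directly, using the pushout square of a cover by two open sets. No pullbacks of toposes, tidy morphisms or base change theorems are needed. In a separate argument, we remove the natural numbers object from the version of the theorem over a general base topos.
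\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $f : \Fcal \to \Ecal$ be a geometric morphism between elementary toposes. One calls $f$ \textbf{essential} when there is an adjunction $f_! \dashv f^*$. In that case, morphisms $A \to B$ in $\Ecal$ and $Y \to f^*B$ in $\Fcal$ determine a \textbf{Frobenius map}
\begin{equation} \label{eq:frobenius}
\theta : f_!(Y \times_{f^*B} f^*A) \longrightarrow f_!(Y) \times_B A,
\end{equation}
whose components are $f_!$ of the first projection and the transpose of the second projection. An essential morphism is \textbf{locally connected} when all of its Frobenius maps are invertible, see \cite{barr-pare} or \cite[Section C3.3]{johnstone-elephant}.

Menni asked on the category theory mailing list in 2017 over which toposes $\Ecal$ every essential morphism is locally connected. Hemelaer \cite{hemelaer} named these the \textbf{EILC} toposes, and his main theorem states that $\Sh(X)$ is EILC for every Jacobson space $X$ \cite[Theorem 3.3]{hemelaer}. This covers all $T_1$ spaces, as well as the spectra of Jacobson rings.

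His proof, the only earlier one that we know of, studies the fibres of $f$. The fibre over a closed point is constructed as a pullback of toposes. Closed inclusions are tidy \cite[Chapter III, Corollary 5.8]{moerdijk-vermeulen}, so the Beck--Chevalley theorem for tidy morphisms \cite[Theorem C3.4.7]{johnstone-elephant} applies to this pullback. A stability result then shows that the fibre is essential, the known case of $\Sets$ shows that it is locally connected, and a descent result carries the conclusion back to $f$.

The purpose of this article is to prove the same theorem without these steps. We regard both sides of \eqref{eq:frobenius} as sheaves on the \'etale space of $B$ and compare their stalks at a closed point $b$. Both sides preserve colimits in $A$, so we may take $A$ to be an open subset of $B$. If $b \notin A$, both stalks are empty. If $b \in A$, then $A$ and $B - \{b\}$ cover $B$, and the second set contributes nothing at $b$. So we may replace $A$ by $B$, where the claim is trivial.

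Some ingredients are taken from earlier work. Testing \eqref{eq:frobenius} at closed points is Hemelaer's idea. Passing to a slice and reducing to open sets occurs in his treatment of Boolean \'etendues \cite[Lemma 4.1 and Proposition 4.2]{hemelaer}, which was inspired by an argument of Menni and relies on every open set having an open complement. Our observation is that the complement of a single closed point serves just as well, once the coproduct is replaced by a pushout. There is also an older analogue for frames: a complete homomorphism out of a subfit frame is automatically open, see Picado, Pultr and Tozzi \cite{picado-pultr-tozzi}.

Section \ref{sec:background} recalls the facts about sheaves that we use, and Section \ref{sec:jacobson} proves the theorem. Section \ref{sec:base} is not needed for that proof. It treats the version over a general base topos, which in \cite{hemelaer} requires a natural numbers object.

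\section{Background on \'etale spaces}
\label{sec:background}

We identify a sheaf $P$ on a topological space $X$ with its \'etale space, a local homeomorphism $P \to X$. The stalk $P_x$ is the fibre over $x$, and it is discrete. For a sheaf $B$ on $X$, this identification gives $\Sh(X)/B \simeq \Sh(B)$. An open subset $U \subseteq X$ is a sheaf whose stalks are singletons on $U$ and empty elsewhere. These are the representable sheaves, and $X$ is the terminal one.

The following facts hold for every space $X$, see \cite[Chapters II and III]{maclane-moerdijk}.
\begin{enumerate}[label=(S\arabic*)]
\item \label{stalks} Stalk functors preserve colimits and finite limits. A morphism of sheaves that is bijective on all stalks is invertible.
\item \label{opens} Every sheaf is a colimit of open subsets of $X$.
\item \label{pushout} If $X = U \cup W$ with $U$ and $W$ open, then $X$ is the pushout in $\Sh(X)$ of $U \leftarrow U \cap W \to W$. By the Yoneda lemma, this is the sheaf condition for the cover $\{U,W\}$.
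\end{enumerate}

\begin{definition}
A topological space $X$ is \textbf{Jacobson} if any two open subsets containing the same closed points of $X$ coincide.
\end{definition}

The Jacobson condition enters only through the following standard consequence.

\begin{lemma} \label{lmm:detect}
Let $X$ be Jacobson. A morphism $\phi : P \to Q$ in $\Sh(X)$ is invertible if $\phi_x$ is bijective for every closed point $x$ of $X$.
\end{lemma}
\begin{proof}
Let $U \subseteq X$ be open, let $s,t \in P(U)$ satisfy $\phi(s) = \phi(t)$, and let $q \in Q(U)$. The sets
\begin{equation*}
\{ x \in U : s_x = t_x \} \qquad\text{and}\qquad \{ x \in U : q_x \in \phi_x(P_x) \}
\end{equation*}
are open, and they contain every closed point of $X$ that lies in $U$. So both are equal to $U$. Hence $\phi$ is injective and surjective on all stalks.
\end{proof}

\section{Closed points and Jacobson spaces}
\label{sec:jacobson}

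We first carry out the computation at one closed point.

\begin{lemma} \label{lmm:closed-point}
Let $b$ be a closed point of a topological space $B$. Let $T : \Sh(B) \to \Sh(B)$ be a colimit-preserving functor, with a natural transformation $\varepsilon : T \to \mathrm{id}$. Then for every sheaf $A$ on $B$, the map
\begin{equation*}
\theta_A = \bigl(T(A \to B),\, \varepsilon_A\bigr) ~:~ T(A) \longrightarrow T(B) \times_B A
\end{equation*}
is bijective on the stalk at $b$.
\end{lemma}
\begin{proof}
The map is natural in $A$, and both sides preserve colimits in $A$. By \ref{stalks} and \ref{opens}, we may therefore assume that $A$ is an open subset $U \subseteq B$.

Suppose that $b \notin U$. Then $U_b$ is empty, and so is $T(U)_b$, because $\varepsilon_U$ maps it to $U_b$. Both sides thus have empty stalk at $b$.

Suppose that $b \in U$. Then $U_b$ is a singleton, so the stalk of $\theta_U$ is the map $T(U)_b \to T(B)_b$. Because $b$ is closed, $W = B - \{b\}$ is open, and $B = U \cup W$. Applying the colimit-preserving functor $T(-)_b$ to the pushout \ref{pushout} gives a pushout of sets
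\begin{equation*}
\begin{tikzcd}
T(U \cap W)_b \ar[r] \ar[d] & T(W)_b \ar[d] \\
T(U)_b \ar[r] & T(B)_b.
\end{tikzcd}
\end{equation*}
The two sets in the top row are empty by the first case. So the bottom map is a bijection.
\end{proof}

\begin{theorem}[{Hemelaer \cite[Theorem 3.3]{hemelaer}}] \label{thm:main}
Let $X$ be a Jacobson space and $\Fcal$ an elementary topos. Every essential geometric morphism $f : \Fcal \to \Sh(X)$ is locally connected.
\end{theorem}
\begin{proof}
Fix a sheaf $B$ on $X$ and a morphism $Y \to f^*B$ in $\Fcal$. For $A$ in $\Sh(X)/B$, put
\begin{equation*}
T(A) = f_!(Y \times_{f^*B} f^*A),
\end{equation*}
and let $\varepsilon_A : T(A) \to A$ be the transpose of the second projection. This is natural in $A$. Through the composites $T(A) \to A \to B$, we view $T$ as an endofunctor of $\Sh(X)/B \simeq \Sh(B)$. It preserves colimits, because colimits in the slice are computed in $\Sh(X)$, and because $f^*$, pullback along $Y \to f^*B$, and $f_!$ all have right adjoints.

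We have $T(B) \cong f_!(Y)$, and the map $\theta_A$ of Lemma \ref{lmm:closed-point} is the Frobenius map \eqref{eq:frobenius}. So this map is bijective over every closed point of $B$.

Let $x$ be a closed point of $X$. The fibre $B_x$ is closed in $B$ and discrete, so each of its points is closed in $B$. The stalk of $\theta_A$ at $x$ is the disjoint union of its stalks at the points of $B_x$, and is therefore bijective. By Lemma \ref{lmm:detect}, $\theta_A$ is invertible.
\end{proof}

We did not assume that $\Fcal$ is cocomplete or that $f$ is bounded. Further, only the last sentence of the proof uses that $X$ is Jacobson. Over an arbitrary space, the Frobenius maps of an essential morphism are thus bijective at all closed points. At other points this can fail.

\begin{example}
Let $X = \{m,g\}$ be the Sierpinski space, with $m$ closed and $g$ open, and let $f : \Sets \to \Sh(X)$ be the point $m$. The only neighbourhood of $m$ is $X$, so $f^*$ is the global sections functor, which has the constant sheaf functor as a left adjoint. For $Y = 1$, $B = X$ and $A = \{g\}$, the Frobenius map is the inclusion $\varnothing \to \{g\}$. It is bijective at $m$, but not at $g$.
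\end{example}

\section{General base toposes}
\label{sec:base}

Hemelaer also considers Jacobson spaces over an elementary topos $\Scal$. These are the localic morphisms $\Ecal \to \Scal$ for which the sections $\Scal \to \Ecal$ that are closed inclusions form a jointly surjective family. He shows that $\Ecal$ is EILC, provided that $\Scal$ is EILC and $\Ecal$ has a natural numbers object. To use the hypothesis on $\Scal$ we need a morphism with codomain $\Scal$, so here we do follow his strategy of passing to fibres \cite[Lemma 3.2]{hemelaer}. However, a pushout can again replace the theory of tidy morphisms, and then no natural numbers object is needed.

Let $W$ be a subterminal object of an elementary topos $\Ecal$. The complementary \textbf{closed subtopos} $\Ecal'$ consists of the objects $A$ for which $A \times W \to W$ is invertible. Its reflection $L : \Ecal \to \Ecal'$ is left exact, and the unit $A \to LA$ is the map from $A$ to the pushout of $A \leftarrow A \times W \to W$, see \cite[Section A4.5]{johnstone-elephant}. As for any reflective subcategory, $L$ inverts a morphism $u$ if and only if $\Hom(u,C)$ is bijective for all $C$ in $\Ecal'$, and an object $C$ lies in $\Ecal'$ if and only if $\Hom(-,C)$ inverts all units.

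\begin{proposition} \label{prop:closed-cover}
An elementary topos $\Ecal$ is EILC if it has a jointly surjective family of closed subtoposes that are EILC.
\end{proposition}
\begin{proof}
Let $f : \Fcal \to \Ecal$ be essential, and let $\theta$ be as in \eqref{eq:frobenius}. Take a member $\Ecal'$ of the family, with $W$ and $L$ as above. It suffices to show that $L$ inverts $\theta$.

Let $\Fcal' \subseteq \Fcal$ be the closed subtopos complementary to $f^*W$, with reflection $M$. Since $f^*$ preserves products and pushouts, it maps $\Ecal'$ into $\Fcal'$ and takes units of $L$ to units of $M$. By adjunction and the two criteria above, it follows that
\begin{enumerate}[label=(\alph*)]
\item $L$ inverts $f_!(u)$ whenever $M$ inverts $u$;
\item $f_*$ maps $\Fcal'$ into $\Ecal'$.
\end{enumerate}
By (b), the adjunction $f^* \dashv f_*$ restricts to a geometric morphism $g : \Fcal' \to \Ecal'$. The restriction of $Lf_!$ is left adjoint to $g^*$. So $g$ is essential, and hence locally connected.

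Extend the composite $Y \to f^*B \to f^*LB$ along $Y \to MY$. The units at $Y$, $A$ and $B$ then give a commutative square, with Frobenius maps of $f$ as its rows:
\begin{equation*}
\begin{tikzcd}
f_!(Y \times_{f^*B} f^*A) \ar[r,"{\theta}"] \ar[d] & f_!(Y) \times_B A \ar[d] \\
f_!(MY \times_{f^*LB} f^*LA) \ar[r,"{\theta'}"] & f_!(MY) \times_{LB} LA.
\end{tikzcd}
\end{equation*}
By (a) and left exactness of $M$ and $L$, both vertical maps are inverted by $L$. Left exactness also identifies $L\theta'$ with the Frobenius map of $g$ for $MY \to g^*LB$ and $LA \to LB$, which is invertible. So $L\theta$ is invertible.
\end{proof}

In particular, every Jacobson space over an EILC elementary topos is EILC. The further step from spaces to \'etendues \cite[Lemma 3.6]{hemelaer} makes no use of a natural numbers object, so that hypothesis can be dropped from \cite[Corollary 3.7]{hemelaer} as well.

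\end{document}
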